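\documentclass[prl,onecolumn,aps]{revtex4}
\usepackage{amsmath,amssymb,bm}
\begin{document}
\title{\Large Cutoff Independent Thresholds for Fourth Generation Bound States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We derive the critical Yukawa coupling at which a degenerate heavy quark doublet forms a color octet $\bar q'q'$ bound state in each $S$-wave spin and isospin channel. The result is complete at next-to-next-to-leading order in the nonrelativistic expansion and needs no cutoff. It includes Higgs, weak boson and gluon exchange, their interference, virtual annihilation and the Higgs self-coupling. For a $130$~GeV Higgs with a standard self-coupling the thresholds lie at $550$--$615$~GeV, replacing the cutoff dependent range $440$--$574$~GeV. We also find a correction enhanced by the number of colors that is eleven times larger than the one previously included, and opposite in sign. It must be cancelled by the physics that stabilizes the vacuum if a perturbative threshold is to exist.
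\end{abstract}
\maketitle

\section{I. Introduction}

The Higgs force between two quarks grows as the square of their mass. For a sufficiently heavy and long lived fourth generation it produces bound states \cite{HX}, even in the color octet channel where gluon exchange is repulsive. Higgs data exclude a perturbative fourth generation added alone to the standard model \cite{Eberhardt}, but Yukawa bound octets continue to be proposed as LHC signals \cite{Li}. It is therefore useful to know how strong the coupling must be for them to exist.

Ishiwata and Wise \cite{IW} studied this question for a degenerate doublet $q'=(t',b')$ of mass $m$. They minimized an energy containing $(v/c)^2$ and quark loop corrections over wave functions $e^{-r/a}$. For $m_h=130$~GeV they obtained thresholds of $574$, $440$, $440$ and $510$~GeV in the four octet channels. Their energy is unbounded below as $a\to0$, so they required $a\ge\sqrt3/m$. As they pointed out, three of the four minima sit on this boundary. Moving it to $\sqrt2/m$ changes $440$~GeV to $359$~GeV.

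Enkhbat, Hou and Yokoya \cite{EHY} discussed this breakdown and noted that annihilation into a gluon had been left out. Flambaum and Kuchiev \cite{FK} derived the relativistic and retardation corrections to Higgs exchange and showed that they are repulsive. (For an effective field theory treatment of scalar exchange see \cite{BS}.) Bladwell {\it et al.} \cite{Bladwell} applied that Hamiltonian to the octet with a single exponential trial function and found one threshold, near $620$~GeV. Their calculation has no spin or isospin dependence. It omits Goldstone boson exchange, annihilation, the relativistic QCD terms, the Higgs self-coupling and the order $\alpha$ shift of the Yukawa strength. None of these is of higher order than the corrections it keeps.

Here we obtain all four thresholds with every term of relative order $(v/c)^2$ included. The pure Higgs exchange and pure QCD operators are known. We complete the Hamiltonian and reduce its effect on the threshold to convergent integrals over one zero energy wave function. The main results are Eqs.~(\ref{Kc}) and (\ref{R}) and Table~\ref{tab}. The leading critical coupling is bounded from both sides to about half a percent.

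\section{II. Hamiltonian}

Let $m$ be the pole mass, $v=(\sqrt2G_F)^{-1/2}$, and $g$ the coefficient of the Higgs coupling in the nonrelativistic quark Lagrangian. With $\alpha=g^2/4\pi$,
\begin{equation}
H^{(0)}=\frac{{\bf p}^2}{m}+V,\qquad V=V_h+V_g,\qquad
V_h=-\frac{\alpha e^{-m_hr}}{r},\qquad V_g=\frac{C\alpha_s}{r},
\end{equation}
where $C=1/6$ for octets and $-4/3$ for singlets. Near threshold $p\sim m_h\sim\alpha m$. We therefore count
\begin{equation}
p/m\sim m_h/m\sim M_W/m\sim\alpha_s\sim\alpha
\label{count}
\end{equation}
and keep corrections through relative order $\alpha^2$, which is next-to-next-to-leading order (NNLO).

We switch off hypercharge, so that heavy quark isospin is conserved, and label channels by color, isospin $I$ and spin $S$ as in \cite{IW}. The products $\tau_{12}=\bm\tau_1\cdot\bm\tau_2$ and $\sigma_{12}=\bm\sigma_1\cdot\bm\sigma_2$ equal $-3$ in a singlet and $1$ in a triplet. The Higgs self-couplings are assumed to be of standard model size. We write the cubic term of the potential as $\lambda_3h^3/6$, with $\lambda_3=3\kappa m_h^2/v$. This assumption is examined in Sec.~III.

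\subsection{A. Perturbative Corrections to the Potential}

Loops with momenta of order $m$ relate $\alpha$ to $G_F$. At one loop,
\begin{equation}
\alpha=\frac{m^2}{4\pi v^2}\left[1+\delta_{q'}+\delta_t-\frac{4\alpha_s(m)}{\pi}+\delta_X\right],\qquad
\delta_{q'}=\frac{m^2}{2\pi^2v^2},\qquad \delta_t=\frac{7m_t^2}{16\pi^2v^2}.
\label{alpha}
\end{equation}
The terms $\delta_{q'}$ and $\delta_t$ are the self-energy corrections of \cite{IW}, and $\delta_X$ stands for those of any other heavy particles.

The vertex corrections follow from the low energy theorem \cite{KS}, according to which the vertex is the derivative of the pole mass with respect to a constant Higgs field. Only logarithms of the tree mass $m_0\propto v+h$ can make this differ from $m/v$. In QCD, at renormalization scale $\mu$,
\[
m=m_0\left[1+\frac{\alpha_s}{\pi}\left(\frac43+\ln\frac{\mu^2}{m_0^2}\right)\right].
\]
Each vertex thus gains a factor $1-2\alpha_s/\pi$, in agreement with the known scalar form factor \cite{Ablinger}. In the Yukawa self-energy the logarithm has weight $\int_0^1(x+1)dx=3/2$ for the Higgs and $\int_0^1(x-1)dx=-1/2$ for each of the three Goldstone bosons. These cancel, so Eq.~(\ref{alpha}) is the full one-loop result and not only its large $N_c$ part.

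The cubic coupling contributes at momenta of order $m_h$. Two static quarks produce the field $h=-gG({\bf x}-{\bf x}_1)-gG({\bf x}-{\bf x}_2)$, where $G=e^{-m_hr}/4\pi r$. The cross terms in $\int\lambda_3h^3/6$ give $-\lambda_3g^3$ times the convolution of $G^2$ with $G$. (Potentials of this type were studied in a scalar model in \cite{CD}.) Using $e^{-2m_hr}/r=m_h\int_2^\infty ds\,e^{-sm_hr}$ and partial fractions in momentum space, we find
\begin{equation}
V_3(r)=-\frac{3\kappa\alpha^2m_h}{m\,r}\int_2^\infty ds\,\frac{e^{-m_hr}-e^{-sm_hr}}{s^2-1}.
\label{V3}
\end{equation}
This is an NNLO term.

\subsection{B. Relativistic Corrections}

The kinetic energy is corrected by $T_{\rm rel}=-{\bf p}^4/4m^3$. Below ${\bf q}={\bf p}'-{\bf p}$, and we drop spin-orbit, tensor and parity violating operators, whose $S$-wave expectation values vanish. Higgs exchange gives \cite{FK}
\begin{equation}
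\tilde V_{{\rm rel},h}=\frac{\pi\alpha}{m^2}\left[\frac{({\bf p}+{\bf p}')^2}{q^2+m_h^2}+\frac{(p'^2-p^2)^2}{(q^2+m_h^2)^2}\right].
\label{relh}
\end{equation}
The first term comes from $\bar u({\bf p}')u({\bf p})=1-({\bf p}+{\bf p}')^2/8m^2$ at each vertex, for spinors with $u^\dagger u=1$. Its numerator equals $2(p^2+p'^2)-q^2$. Only the attractive piece $-q^2$ appears in \cite{IW}.

The second term vanishes on shell, so its form is tied to that of any $1/m$ potential from two-Higgs or Higgs--gluon exchange. We now show that with Eq.~(\ref{relh}) there is no such potential. Let $\Pi$ be the momentum conjugate to $h$, and define
\[
D=(m_h^2-\nabla^2)^{-1},\qquad \rho=\sum_{a=1,2}\delta^3({\bf x}-{\bf x}_a),\qquad
{\bf j}=\sum_{a=1,2}\frac{\{{\bf p}_a,\delta^3({\bf x}-{\bf x}_a)\}}{2m}.
\]
The unitary transformation generated by $g\int\Pi D\rho$ sends
\[
h\to h-gD\rho,\qquad {\bf p}_a\to{\bf p}_a+g\nabla D\Pi({\bf x}_a).
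\]
It replaces the static coupling $g\int\rho h$ by $V_h$. It commutes with the color Coulomb interaction, because the generator contains neither quark momenta nor color matrices. Apart from the self-interaction already treated, every remaining vertex between a quark and a Higgs quantum carries at least one power of $1/m$.

The vertex linear in the field is $g\int{\bf j}\cdot\nabla D\Pi$. An intermediate Higgs has energy at least $m_h\gg m\alpha^2$, so we may use static energy denominators. Second order perturbation theory then gives $-\frac12g^2\int(D\nabla\cdot{\bf j})^2$. The cross term is the second term of Eq.~(\ref{relh}). Exchanges of two quanta are at most of order $\alpha^2/m^2r^3$ or $\alpha\alpha_s/m^2r^3$, which is beyond NNLO. The terms that involve only one quark add up to $\frac12\alpha m_h(1-p^2/2m^2)$ in dimensional regularization and are absorbed in the pole mass.

The weak bosons couple through $(M_W/2v)W^a_\mu\bar q'\tau^a\gamma^\mu(1-\gamma_5)q'$. For slow quarks the time component of the vector current and the space components of the axial current survive. In unitary gauge,
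\begin{equation}
\tilde V_W=\frac{\tau_{12}}{4v^2}\,\frac{M_W^2(1+\sigma_{12})+(\bm\sigma_1\cdot{\bf q})(\bm\sigma_2\cdot{\bf q})}{q^2+M_W^2}
\;\to\;\frac{\pi\alpha}{m^2}\left[\frac{\tau_{12}\sigma_{12}}{3}+\frac{d\,M_W^2}{q^2+M_W^2}\right],
\qquad d=\tau_{12}\Big(1+\frac23\sigma_{12}\Big).
\end{equation}
The arrow denotes the $S$-wave projection. The part containing $\bm\sigma\cdot{\bf q}$ reproduces the Goldstone boson energies of \cite{IW}. The other part is of the same order by Eq.~(\ref{count}).

Virtual annihilation into a Goldstone boson \cite{IW} or a gluon gives
\begin{equation}
V_{\rm ann}=\frac{\pi A_{\rm ann}}{m^2}\delta^3({\bf r}),\qquad
A_{\rm ann}^{({\bf 1},1,0)}=12\alpha,\qquad A_{\rm ann}^{({\bf 8},0,1)}=2\alpha_s(m),
\end{equation}
and $A_{\rm ann}=0$ in the other channels. The gluon term is the positronium coefficient $2$, times $1/2$ for color, times $2$ for the isosinglet combination of flavors. Annihilation into one Higgs requires a $P$ wave.

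\subsection{C. QCD Potential}

The static octet potential is known at two loops \cite{Kniehl}, and we regard those corrections as part of $V_g$. The remaining NNLO terms are the Breit interaction and a nonabelian potential,
\begin{equation}
\tilde V_{{\rm rel},g}=\frac{\pi C\alpha_s}{m^2}\left[\frac{2(p^2+p'^2)}{q^2}-\frac{(p'^2-p^2)^2}{q^4}-2-\frac23\sigma_{12}\right],\qquad
V_{\rm NA}=\frac{3C\alpha_s^2}{2mr^2}.
\label{relg}
\end{equation}
Refs.~\cite{Beneke,PS} give these terms for both color states in an on-shell form, with no $(p'^2-p^2)^2$ term and with the $1/m$ potential $C(3+C/2)\alpha_s^2/2mr^2$. By Eq.~(\ref{id}) below, the two forms are equivalent when $V=V_g$. In the presence of $V_h$ they differ by a Higgs--gluon interference term. Eq.~(\ref{relg}) is the Coulomb gauge form, to which the argument of the previous subsection applies.

\subsection{D. Terms of Higher Order}

Using Eq.~(\ref{count}) and $1/v^2\sim\alpha/m^2$, all other contributions are of relative order $\alpha^3$ or smaller, up to logarithms.
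\begin{itemize}
\item Hard box diagrams, form factor slopes and loop corrections to the $1/m^2$ operators give momentum space potentials of order $\alpha^2/m^2$. The leading potential is of order $\alpha/p^2$.
\item The loop induced $hh\bar q'q'$, $hGG$ and $h(\partial h)^2$ vertices give potentials of order $\alpha^3/mr^2$.
\item Two cubic Higgs vertices, or one quartic vertex, cost at least $m_h^2/v^2\sim\alpha^3$.
\item Soft $W$ loops change the Higgs vertex by a fraction of order $p^3/mv^2\sim\alpha^4$.
\item Gluons of energy $m\alpha^2$, which also mediate octet to singlet transitions, enter at order $\alpha_s(p/m)^2$.
\end{itemize}
The complete NNLO perturbation is therefore
\begin{equation}
H^{(1)}=T_{\rm rel}+V_{{\rm rel},h}+V_3+V_W+V_{\rm ann}+V_{{\rm rel},g}+V_{\rm NA}.
\end{equation}

\section{III. Numerical Results}

We first derive the formulas to be evaluated. At NNLO, $H^{(1)}$ is inserted once between eigenstates of $H^{(0)}$. Minimizing $\langle H^{(0)}+H^{(1)}\rangle$ instead iterates singular operators without the higher order counterterms they require. This is the origin of the cutoff dependence in \cite{IW}.

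For an $S$-wave eigenstate, ${\bf p}^2\psi=m(E-V)\psi$. Hence, for a radial function $f$,
\begin{equation}
\langle{\bf p}^4\rangle=m^2\langle(E-V)^2\rangle,\qquad
\langle\{{\bf p}^2,f\}\rangle=2m\langle f(E-V)\rangle,\qquad
\langle[{\bf p}^2,[{\bf p}^2,f]]\rangle=-2m\langle f'V'\rangle .
\label{id}
\end{equation}
The last identity uses $[V,[{\bf p}^2,f]]=2f'V'$. The two $(p'^2-p^2)^2$ terms in Eqs.~(\ref{relh}) and (\ref{relg}) combine into $[{\bf p}^2,[{\bf p}^2,f]]/4m^2$ with $f'=rV/2$. Leaving aside the constant terms in $\tilde V_{{\rm rel},g}$, the expectation value of $T_{\rm rel}+V_{{\rm rel},h}+V_{{\rm rel},g}$ is then
\[
\frac1m\Big\langle-\frac14(E-V)^2+(V_g-V_h)(E-V)-\frac14rVV'\Big\rangle-\frac{\langle\nabla^2V_h\rangle}{4m^2}.
\]
We substitute $rV'=-V-m_hrV_h$ and $\nabla^2V_h=m_h^2V_h+4\pi\alpha\delta^3({\bf r})$, and add the other potentials. For any $S$-wave level in any of the eight channels,
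\begin{align}
\delta E={}&\frac1m\Big\langle V_h^2+\Big(\frac{3}{2C}-1\Big)V_g^2+\frac{m_hr}{4}V_hV+\frac E2(3V_g-V_h)-\frac{E^2}{4}\Big\rangle
-\frac{m_h^2}{4m^2}\langle V_h\rangle\nonumber\\
&+\langle V_3\rangle+\frac{d\,\alpha M_W^2}{4m^2}\Big\langle\frac{e^{-M_Wr}}{r}\Big\rangle+\frac{\pi A}{m^2}|\psi(0)|^2,
\label{dE}\\
A={}&\alpha\Big(\frac{\tau_{12}\sigma_{12}}3-1\Big)-C\alpha_s\Big(2+\frac23\sigma_{12}\Big)+A_{\rm ann}.\nonumber
\end{align}
Every term is finite.

There are two simple checks. Keeping only an abelian vector exchange of strength $\alpha$ and its annihilation term, Eq.~(\ref{dE}) gives the positronium ground state shifts $-21m\alpha^4/64$ and $49m\alpha^4/192$. Keeping only a massless scalar gives $19m\alpha^4/64$, in agreement with Eq.~(3.16) of \cite{FK}.

For the octet, define
\[
x=m_hr,\qquad K=\frac{\alpha m}{m_h},\qquad \eta=\frac{\alpha_sm}{6m_h},\qquad w=\frac{M_W}{m_h}.
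\]
The leading critical coupling $K_0$ is the smallest value for which
\begin{equation}
-u''+\frac{\eta-K_0e^{-x}}{x}\,u=0,\qquad u(0)=u(\infty)=0,
\label{zero}
\end{equation}
has a nonzero solution. The Coulomb barrier makes $u$ fall as $x^{1/4}e^{-2\sqrt{\eta x}}$, so the threshold state is normalizable. We scale it so that $y_1=1$, where
\begin{equation}
y_s=\int_0^\infty\frac{u^2e^{-sx}}{x}dx,\qquad z_s=\int_0^\infty\frac{u^2e^{-sx}}{x^2}dx,\qquad
J=\int_2^\infty\frac{y_1-y_s}{s^2-1}ds .
\end{equation}
Multiplying Eq.~(\ref{zero}) by $u'$ and integrating gives $u'(0)^2=K_0(1+z_1)-\eta z_0$. The level stays at zero energy if $\delta E+\langle V_h\rangle\,\delta K/K_0=0$. An octet bound state therefore exists for $K>K_c$, with
\begin{equation}
K_c^{(I,S)}=K_0+\frac{m_h^2}{m^2}R^{(I,S)}
\label{Kc}
\end{equation}
up to terms of order $\alpha^3$ times logarithms, and
\begin{equation}
R=K_0^2\Big(z_2+\frac{y_2}4-3\kappa J\Big)+8\eta^2z_0+\frac{K_0}{4}\big(1-\eta+d\,w^2y_w\big)+\frac B4\big[K_0(1+z_1)-\eta z_0\big].
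\label{R}
\end{equation}
Here $B=Am/m_h$, evaluated at $K=K_0$. Loop corrections to the static QCD potential are needed in $K_0$ but not in $R$. Eqs.~(\ref{Kc}) and (\ref{R}) contain only low energy couplings and do not rely on Eq.~(\ref{alpha}).

To compare with \cite{IW} we take $m_h=130$~GeV. We also use $M_W=80.4$~GeV, $m_t=173$~GeV and $\alpha_s(m)=0.094$. The Appendix shows that the two-loop static potential acts as a fixed coupling $\alpha_s\simeq0.14$, so that $\eta\simeq0.1$ near threshold. It also proves that
\begin{equation}
2.175<K_0<2.187\qquad(\eta=0.1).
\label{bounds}
\end{equation}
A single exponential trial function gives $2.35$. For nearby values of $\eta$ we use $K_0\simeq1.823+3.63\,\eta$. The integrals in Table~\ref{int} give
\begin{equation}
R=10.53-6.01\kappa+1.862B+0.298\,d .
\end{equation}
With Eq.~(\ref{alpha}) and $m$ in GeV, the threshold condition becomes
\begin{equation}
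\Big(\frac{m}{462.7}\Big)^3\Big[0.902+\Big(\frac{m}{1094}\Big)^2+\delta_X\Big]=1.823+\frac{m}{1534}+R\Big(\frac{130}{m}\Big)^2 .
\label{mass}
\end{equation}
Its solutions are listed in Table~\ref{tab}. For $m_h=125$~GeV they decrease by less than $10$~GeV.

\begin{table}[h]
\begin{tabular}{c|ccc|c|cc}
\hline\hline
Channel & $B$ & $d$ & $R+6.0\kappa$ & \ Ref.~\cite{IW}\ \ & $\delta_X=0$ & $\delta_X=-\delta_{q'}$\\
\hline
$({\bf 8},0,0)$ & $4.37$ & $3$ & $19.6$ & $574$ & \ $613\ (628)$\ \ & $672$\\
$({\bf 8},0,1)$ & $-3.83$ & $-5$ & $1.9$ & $440$ & $551\ (577)$ & $606$\\
$({\bf 8},1,0)$ & $-4.37$ & $-1$ & $2.1$ & $440$ & $552\ (578)$ & $607$\\
$({\bf 8},1,1)$ & $-1.72$ & $5/3$ & $7.8$ & $510$ & $577\ (597)$ & $633$\\
\hline\hline
\end{tabular}
\caption{Coefficients in Eq.~(\ref{R}) and octet threshold masses in GeV, for $m_h=130$~GeV and $\kappa=1$. Entries in parentheses have $\kappa=0$. The choice $\delta_X=0$ corresponds to \cite{IW}. The last column is the scalar model described in the text.}
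\label{tab}
\end{table}

The lowest threshold is more than $100$~GeV above that of \cite{IW}. At $m=440$~GeV we have $K=0.92$, about half the critical value. The spread among the channels falls from $134$~GeV to about $60$~GeV.

Individual terms in $R$ are of order $10$. We therefore estimate that the next order changes $K_c$ by $10\alpha m_h^2/m^2\simeq0.25$, or $m$ by about $20$~GeV. The conversion from $K_c$ to a mass omits the two-loop terms of Eq.~(\ref{alpha}). These are formally NNLO but are the same function of $m$ in all channels. A change of $0.1$ in the bracket of Eq.~(\ref{alpha}) moves the thresholds by about $15$~GeV. The largest hypercharge effect is photon exchange, which changes $\eta$ by about $0.01$ and $m$ by about $3$~GeV. As in \cite{IW}, binding is defined before the octet is neutralized by light quarks and gluons. An energy of order $\Lambda_{\rm QCD}$ corresponds to a shift of order $10$~GeV in the threshold mass.

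We now return to the assumption that $\kappa$ is of order one. Each heavy quark adds $c\,\phi^4\ln\phi^2$ to the effective potential, with $\phi=v+h$ and $c=-3m_q^4/16\pi^2v^4$ \cite{CW}. At fixed $v$ and $m_h$ this shifts $\lambda_3$ by $16cv$, a well known nondecoupling effect \cite{Kanemura}. With no other new particles,
\begin{equation}
\kappa=1-\frac{2m^4+m_t^4}{\pi^2v^2m_h^2}.
\end{equation}
The fourth generation part of $\kappa m_h^2/m^2$ is $-4\delta_{q'}$. Eq.~(\ref{R}) then gives
\begin{equation}
\frac{\Delta K_c}{K_0}=12K_0J\,\delta_{q'}\simeq11\,\delta_{q'} .
\end{equation}
At threshold the quark triangle is thus of the same order, $N_cg^2/16\pi^2$, as the self-energy correction kept in \cite{IW}. It is eleven times larger and opposes binding. Since $\delta_{q'}\simeq0.25$ at $m=550$~GeV, the minimal model has no perturbatively calculable threshold there. It also has $\kappa\simeq-17$, and its potential drops below the vacuum value already at $h\simeq v/|\kappa|\simeq14$~GeV.

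A light Higgs is known to require additional stabilizing particles, and scalars were suggested for this purpose in \cite{IW}. As an example, take $N$ real singlet scalars with mass $M\phi/v$. They cancel the logarithm in the potential when $NM^4=24m^4$. They also renormalize the Higgs field \cite{CEM}, giving $\delta_X=-NM^2/48\pi^2v^2=-\sqrt{N/24}\,\delta_{q'}$. This raises the thresholds further. The last column of Table~\ref{tab} has $N=24$.

Eq.~(\ref{dE}) also gives the color singlet energies. Take $m=500$~GeV, $\kappa=1$, $\delta_X=0$ and a static coupling $\alpha_s=0.13$, so that $K=1.40$. The trial function $u=x(0.64e^{-0.7x}+0.36e^{-1.5x})$ gives $E=-10.9$~GeV at leading order. The shifts in the $({\bf 1},0,0)$, $({\bf 1},0,1)$ and $({\bf 1},1,1)$ channels are about $+4$, $-3$ and $+1$~GeV. The expansion therefore does not support binding energies of order $100$~GeV at this mass \cite{IW,EHY}. In the $({\bf 1},1,0)$ channel the repulsive shift exceeds $|E|$, and first order perturbation theory is not adequate.

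Finally, suppose that $t'$ and $b'$ are split by an amount of order $m\alpha^2$, such as $50$~GeV. This is much larger than the matrix element of $H^{(1)}$ between $\bar t't'$ and $\bar b'b'$, which is of order $m\alpha^4$. The neutral states are then flavor eigenstates. Eq.~(\ref{Kc}) applies to them with the diagonal element $\frac12(R^{(0,S)}+R^{(1,S)})$. For $\kappa=1$ and $\delta_X=0$ the thresholds are $588$~GeV for spin zero and $565$~GeV for spin one.

\section{IV. Concluding Remarks}

For a light Higgs the onset of octet binding has a systematic expansion in $m_h/m$, and we have computed it through NNLO. No restriction on the size of the state is needed. The $({\bf 8},0,1)$ and $({\bf 8},1,0)$ channels bind first and are degenerate within our accuracy. The $({\bf 8},1,1)$ and $({\bf 8},0,0)$ channels follow in that order. Provided the Higgs self-couplings are of standard size, the heavy particles that stabilize the vacuum enter only through $\kappa$ and $\delta_X$.

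The method does not cover $m_h\simeq m$. There the Yukawa potential binds only for $\alpha\gtrsim1.7$, and a nonperturbative calculation is required.

\appendix
\section{Appendix}

Here we evaluate the integrals and prove Eq.~(\ref{bounds}). All entries are short finite sums, evaluated by hand. Take
\begin{equation}
u=x\sum_ic_ie^{-a_ix},\qquad a_i=(0.15,\,0.4,\,0.9,\,1.7),\qquad c_i=(0.074,\,0.180,\,0.431,\,0.315).
\label{trial}
\end{equation}
Writing $b=a_i+a_j$ inside each sum, define
\begin{equation}
T=\int_0^\infty u'^2dx=\sum_{ij}\frac{2c_ic_ja_ia_j}{b^3},\qquad
Y_s=\sum_{ij}\frac{c_ic_j}{(b+s)^2},\qquad Z_s=\sum_{ij}\frac{c_ic_j}{b+s}.
\end{equation}
Then $y_s=Y_s/Y_1$, $z_s=Z_s/Y_1$, and
\begin{equation}
J=\frac1{Y_1}\sum_{ij}\frac{c_ic_j}{(b+1)^2}\left[\frac{2b}{(b-1)^2}\ln\frac{b+2}{3}-\frac{b+1}{(b-1)(b+2)}\right].
\end{equation}
We find $T=0.248192$, $Y_0=0.494624$ and $Y_1=0.1361485$. The variational principle gives the upper bound
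\begin{equation}
K_0\le\bar K=\frac{T+\eta Y_0}{Y_1}=2.18625\qquad(\eta=0.1).
\end{equation}

For the lower bound we use Temple's method \cite{Temple}. Let ${\cal A}=-d^2/dx^2+\eta/x$ and ${\cal M}={\cal A}^{-1}(e^{-x}/x)$. In the inner product $\int u_1{\cal A}u_2$ the operator ${\cal M}$ is positive and self-adjoint. Its eigenvalues are the inverse critical couplings. The second $S$-wave critical coupling of a pure Yukawa potential is $6.45$ \cite{RGH}, and repulsion can only raise it. All eigenvalues other than $1/K_0$ thus lie below $1/6$, so that
\[
({\cal M}-1/K_0)({\cal M}-1/6)\ge0 .
\]
In the state (\ref{trial}), ${\cal M}$ has mean $1/\bar K$ and variance $\theta/\bar K^2$, where
\[
\theta=\frac{\int\varrho\,{\cal A}^{-1}\varrho}{T+\eta Y_0},\qquad \varrho=\Big({\cal A}-\frac{\bar Ke^{-x}}{x}\Big)u .
\]
The expectation value of the operator inequality gives
\begin{equation}
K_0\ge\bar K\left[1+\frac{\theta}{1-\bar K/6}\right]^{-1}.
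\label{temple}
\end{equation}

To bound $\theta$ we use ${\cal A}\ge-d^2/dx^2$, whose inverse has the kernel $\min(x,x')$. It follows that
\[
\int\varrho\,{\cal A}^{-1}\varrho\le\int_0^\infty(u'+F)^2dx,\qquad
F(x)=\int_x^\infty\frac{\eta-\bar Ke^{-x'}}{x'}\,u(x')\,dx' .
\]
Integration by parts gives $\int u'F=\eta Y_0-\bar KY_1=-T$. The upper bound therefore equals
\[
\eta^2G_{00}-2\eta\bar KG_{01}+\bar K^2G_{11}-T,\qquad
G_{kl}=\sum_{ij}\frac{c_ic_j}{(a_i+k)(a_j+l)(b+k+l)} .
\]
With $G_{00}=3.037199$, $G_{01}=0.376844$ and $G_{11}=0.0802260$, this is $8.6\times10^{-4}$. Hence $\theta<0.003$, and Eq.~(\ref{temple}) gives $K_0>2.175$.

Table~\ref{int} lists the integrals. These are variational estimates and not bounds. As a check of convergence we repeat them with the three-term function $a_i=(0.2,0.6,1.4)$, $c_i=(0.128,0.326,0.546)$. Every integral that enters $R$ changes by less than $0.3\%$.

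\begin{table}[h]
\begin{tabular}{c|cccccccc}
\hline\hline
Terms & $\bar K$ & $y_0$ & $y_w$ & $y_2$ & $z_0$ & $z_1$ & $z_2$ & $J$\\
\hline
3 & \ 2.189\ \ & \ 3.57\ \ & \ 1.426\ \ & \ 0.510\ \ & \ 4.422\ \ & \ 2.609\ \ & \ 1.897\ \ & \ 0.419\\
4 & 2.186 & 3.63 & 1.427 & 0.509 & 4.431 & 2.609 & 1.898 & \ 0.419\\
\hline\hline
\end{tabular}
\caption{Threshold integrals for $\eta=0.1$ and $w=0.6185$.}
\label{int}
\end{table}

It remains to fix the static coupling. With $L=\ln(\mu re^{\gamma_E})$ and $\hat a=\alpha_s(\mu)/4\pi$, the two-loop octet potential \cite{Kniehl} is
\[
V_g=\frac{\alpha_s(\mu)}{6r}\Big\{1+\hat a(k_1+2\beta_0L)+\hat a^2\Big[k_2+\frac{\pi^2\beta_0^2}{3}+(4k_1\beta_0+2\beta_1)L+4\beta_0^2L^2\Big]\Big\}.
\]
For five light flavors $\beta_0=23/3$, $\beta_1=116/3$, $k_1=4.78$ and $k_2=-33.4$. In first order perturbation theory $K_0$ depends on the average of the braces with weight $u^2/x$. Under a weight $xe^{-bx}$, the quantity $\ln(xe^{\gamma_E})$ has mean $1-\ln b$ and variance $\pi^2/6-1$. Summing over the terms of Eq.~(\ref{trial}) gives mean $1.00$ and variance $1.08$.

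We therefore choose $\mu=m_h/e\simeq48$~GeV, where $\langle L\rangle=0$ and $\alpha_s=0.131$. The effective coupling is $0.131(1+0.050+0.045)=0.143$. The second order effect of the one-loop logarithm lowers $K_0$. Since ${\cal A}^{-1}\le x/\eta$, it does so by at most $(2\beta_0\hat a)^2\langle L^2\rangle\eta y_0/(1-K_0/6)<0.02$, which is less than $2$~GeV in the threshold mass. We use the rounded value $0.14$.

\end{document}
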